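\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\Asl}{\operatorname{Asl}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The REM phase diagram from one resolvent estimate]{The dynamic phase diagram of the REM from one resolvent estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gayrard and Hartung on aging in the Random Hopping Dynamics of the Random Energy Model. At an independent exponential time, the law of the process is explicit up to a factor $1+O(1/n)$. This determines the Laplace transform of the two-time correlation function. The arcsine law follows, and so do the high temperature phase and the two critical lines. No clock process is used.
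\end{abstract}

\maketitle

\section{Introduction.}

The Random Hopping Dynamics of the Random Energy Model (REM) is a basic example of a spin glass dynamics that \emph{ages}: its two-time correlations depend on the ratio of the two times and not on their difference. Aging was proved close to the equilibration time in \cite{BBG}, and on ranges of shorter exponential time-scales in \cite{BC,CG}. Gayrard and Hartung \cite{GH}, building on \cite{G}, obtained the arcsine law in its optimal domain and described the boundary of that domain.

The proofs in \cite{BC,CG,G,GH} show that a clock process converges to a subordinator, and then apply the arcsine law for subordinators. The convergence comes from potential theory on the hypercube in \cite{BC,CG}. In \cite{G,GH} it comes from the criteria of Durrett and Resnick \cite{DR}, which are verified through ergodic theorems for the jump chain and concentration estimates for the landscape.

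Here these steps are replaced by one linear equation, whose solution is shown in a few lines to be nearly constant. The proof of the aging theorem, in Sections \ref{S2} to \ref{S5}, otherwise needs only the eigenvalues of the cube, Chernoff's inequality and the Gaussian density. The remaining sections derive the rest of the phase diagram from the same estimate. No result of the papers above is used. We do not reprove their statements about the clock process itself.

\subsection{The setting.}

Let $\cV_n=\{-1,1\}^n$, let $(H_n(x))_{x\in\cV_n}$ be independent centered Gaussian variables of variance $n$, and put $\tau_n(x)=e^{-\beta H_n(x)}$ with $\beta>0$. The landscapes for different $n$ live on one probability space, with law $\PP$ and arbitrary dependence between them. The process $X_n$ waits at $x$ for an exponential time of mean $\tau_n(x)$ and then moves to a uniformly chosen neighbor. Given the landscape, its law with initial distribution $\mu$ is $\cP_\mu$, with expectation $\cE_\mu$. It is reversible for the Gibbs measure $\cG_n$, which is proportional to $\tau_n$.

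To a time-scale $c_n$ we attach $a_n=1/\PP(\tau_n(x)\ge c_n)$, and we always assume that
\[
\frac{\log a_n}{n\log 2}\to\varepsilon\in(0,1].
\]
Following \cite{GH}, the time-scale is \emph{intermediate} if $a_n/2^n\to0$, and \emph{extreme} if $a_n/2^n\to\bar\varepsilon\in(0,\infty)$. Only these two cases are considered. Set
\[
\alpha=\frac{\sqrt{2\varepsilon\log2}}{\beta},\qquad \gamma_n(x)=\frac{\tau_n(x)}{c_n},\qquad Y_t=X_n(c_nt),
\]
and write $\gamma_n$ for a generic one of the variables $\gamma_n(x)$. For $t\ge0$, $s>0$ and a fixed $\rho\in(0,1)$, the \emph{no-jump} and \emph{overlap} correlation functions are
\begin{align}
\cC_n(t,s)&=\cP_\mu(Y_u=Y_t\text{ for all }t\le u<t+s)=\cE_\mu\, e^{-s/\gamma_n(Y_t)},\label{Cn}\\
\cC^\circ_n(t,s)&=\cP_\mu\big(n^{-1}\,Y_t\cdot Y_{t+s}\ge1-\rho\big).\notag
\end{align}
By default $\mu$ is the uniform measure $\pi_n$.

\subsection{Main results.}

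Almost sure convergence on intermediate scales will hold under the condition
\begin{equation}\label{S}
\sum_n\exp(-u\,2^n/a_n)<\infty\quad\text{for every }u>0.\tag{S}
\end{equation}
Since $e^{-x}\le1/x$, this is implied by the condition $\sum_na_n/2^n<\infty$ of \cite{GH}. For $0<\alpha<1$ let
\[
\Asl_\alpha(u)=\frac{\sin\alpha\pi}{\pi}\int_0^ux^{\alpha-1}(1-x)^{-\alpha}\,dx .
\]
Our main purpose is to prove the following statement, which contains \cite[Theorem 1.3]{GH}.

\begin{theorem}[Aging]\label{T.aging}
Let $c_n$ be an intermediate time-scale and $\alpha<1$. For all $t\ge0$ and $s>0$,
\[
\lim_{n\to\infty}\cC_n(t,s)=\Asl_\alpha\Big(\frac t{t+s}\Big)
\]
in $\PP$-probability. Under \eqref{S} this holds $\PP$-almost surely, simultaneously for all $t$ and $s$.
\end{theorem}

The next theorem covers \cite[Theorems 1.4 and 1.5]{GH}. Its first part gives the exact order of the correlations for all $\alpha\ge1$, with no restriction on the position of $c_n$ along the critical line. Let $\Phi$ be the standard Gaussian distribution function, and put
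\[
m_n=a_n\,\EE\frac{\gamma_n}{1+\gamma_n},\qquad \theta_n=\frac{\log c_n}{\beta\sqrt n}-\beta\sqrt n .
\]

\begin{theorem}[High temperature phase and critical line]\label{T.high}
Let $c_n$ be an intermediate time-scale, $\alpha\ge1$, $t\ge0$ and $s>0$.
\begin{enumerate}
\item[(i)] In $\PP$-probability, and almost surely under \eqref{S},
\[
\lim_{n\to\infty}m_n\,\cC_n(t,s)=\Gamma(1+\alpha)\int_0^t(r+s)^{-\alpha}\,dr .
\]
\item[(ii)] If $\alpha>1$, then $\cC_n(t,s)\to0$ almost surely, with or without \eqref{S}.
\item[(iii)] If $\alpha=1$ and $\theta_n\to\theta\in\mathbb R$, then, in the same sense as in (i),
\[
\lim_{n\to\infty}\sqrt n\,\cC_n(t,s)=\frac{e^{-\theta^2/2}}{\beta\sqrt{2\pi}\,\Phi(\theta)}\log\Big(1+\frac ts\Big).
\]
\end{enumerate}
\end{theorem}

On extreme scales with $\alpha<1$, let $(\gamma_k)$ be the points of a Poisson process on $(0,\infty)$ with intensity $\bar\varepsilon^{-1}\alpha y^{-1-\alpha}dy$, and put
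\[
\cC^{sta}(s)=\frac{\sum_k\gamma_ke^{-s/\gamma_k}}{\sum_k\gamma_k}.
\]
The two crossovers of \cite[Theorems 1.6 and 1.7]{GH} take the following form. For scaling limits of the whole process on these scales, see \cite{FL,JLT}.

\begin{theorem}[Low temperature critical line]\label{T.ext}
Let $c_n$ be an extreme time-scale and $\alpha<1$. The landscapes and $(\gamma_k)$ can be coupled so that, almost surely, the following holds for all $t\ge0$ and $s>0$.
\begin{enumerate}
\item[(i)] If $\mu=\cG_n$, then $\cC_n(t,s)\to\cC^{sta}(s)$.
\item[(ii)] If $\mu=\pi_n$, then $\cC_n(t,s)$ converges to the function $\cC_\infty(t,s)$ of \eqref{Cinf}, and
\[
\lim_{h\to0}\cC_\infty(ht,hs)=\Asl_\alpha\Big(\frac t{t+s}\Big),\qquad \lim_{t\to\infty}\cC_\infty(t,s)=\cC^{sta}(s).
\]
\end{enumerate}
\end{theorem}

Finally we compare the two correlation functions. Clearly $\cC_n^\circ\ge\cC_n$. Let $\Delta_n(s)$ be the supremum of $\cC^\circ_n(t,s)-\cC_n(t,s)$ over all $t\ge0$ and all initial distributions.

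\begin{theorem}[The overlap]\label{T.overlap}
Let $s>0$.
\begin{enumerate}
\item[(i)] On intermediate scales with $\alpha<1$, $\Delta_n(s)\to0$ in $\PP$-probability, and almost surely under \eqref{S}.
\item[(ii)] If $\alpha=1$, then $\Delta_n(s)\to0$ almost surely. If moreover the scale is intermediate, $\sqrt n\,\Delta_n(s)\to0$ almost surely.
\item[(iii)] On extreme scales with $\alpha<1$, $\lim_{s\to0}\limsup_n\Delta_n(s)=0$ almost surely in the coupling of Theorem \ref{T.ext}.
\end{enumerate}
\end{theorem}

\begin{remark}
These statements correct the arXiv version of \cite{GH} at three points. None of them concerns the aging theorem.
First, our $\theta$ has the sign used in Appendices B and C of \cite{GH}. With the opposite sign, used in its introduction, $\Phi(\theta)$ must be replaced by $\Phi(-\theta)$.
Second, the Poisson intensity in \cite{GH} is the one for $\bar\varepsilon=1$.
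Third, \cite[Theorem 1.2]{GH} asserts that $\cC_n^\circ$ and $\cC_n$ have the same limit at fixed $s$ on extreme scales, and almost surely on every intermediate scale. For $\alpha<1$ neither assertion holds in general. Counterexamples are given at the end of Section \ref{S8}.
\end{remark}

\subsection{The law at an exponential time.}

The four theorems rest on one estimate. Let $T_\lambda$ be an exponential variable of rate $\lambda$, independent of $Y$. A stay at $x$ that begins before $T_\lambda$ contains $T_\lambda$ with probability
\[
q_\lambda(x)=\frac{\lambda\gamma_n(x)}{1+\lambda\gamma_n(x)} .
\]

\begin{theorem}\label{T.key}
For every $\beta>0$ and every time-scale there is a constant $K$ such that, almost surely, for each $\lambda>0$ and all large $n$,
\[
\cP_{\pi_n}(Y_{T_\lambda}=y)=(1+r_n(y))\,\frac{q_\lambda(y)}{\sum_xq_\lambda(x)},\qquad \max_{y\in\cV_n}|r_n(y)|\le\frac Kn .
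\]
\end{theorem}

On the complete graph with loops this formula is exact. For the K-process it is formula (2.13) of Fontes and Mathieu \cite{FM}, who use it to obtain aging in the sense of Laplace transforms. This is the closest precedent for our approach. Transform methods for the trap model on the complete graph are also found in \cite{BD,BF}. Proving that the solution of a resolvent equation is nearly constant is the basis of the approach to metastability of Landim, Marcondes and Seo \cite{LMS}. The principle that a rapidly mixing chain forgets its starting point before a rare event occurs is classical \cite{A}. What we add is a direct proof of the formula on the cube, with a uniform relative error, and the passage from it to pointwise limits.

Section \ref{S2} contains two deterministic tools. Sections \ref{S3} and \ref{S4} collect what is needed about the landscape and the jump chain, and Section \ref{S5} proves Theorems \ref{T.key} and \ref{T.aging}. The other three theorems are proved in Sections \ref{S6}, \ref{S7} and \ref{S8}. The positive constants $c$ and $K$ may change from line to line, and \emph{eventually} means almost surely for all large $n$.

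\section{Key tools and strategy.}\label{S2}

We first compute the law of $Y_{T_\lambda}$, which gives the Laplace transform of $\cC_n$ in $t$. We then invert the transform.

Let $P$ be a symmetric stochastic matrix on a finite set $V$, and let $\av f=|V|^{-1}\sum_xf(x)$. Consider the process $Y$ that waits at $x$ for an exponential time of mean $\gamma(x)>0$ and jumps according to $P$. Fix $\lambda>0$, write $q=\lambda\gamma/(1+\lambda\gamma)$, and let $R$ be the diagonal matrix with entries $1-q(x)$. Set
\[
W=\sum_{k\ge0}(RP)^k,\qquad w(y)=\sum_xW(x,y).
\]
Thus $W(x,y)$ is the mean number of stays at $y$ that begin before $T_\lambda$, starting from $x$. By lack of memory, with $\pi$ the uniform measure,
\begin{equation}\label{law}
\cP_x(Y_{T_\lambda}=y)=W(x,y)q(y),\qquad \cP_\pi(Y_{T_\lambda}=y)=\frac{w(y)q(y)}{|V|}.
\end{equation}
For an integer $\ell\ge1$ put
\begin{equation}\label{GQ}
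G=P+P^2+\dots+P^\ell,\qquad Q=\tfrac12(P^{\ell-1}+P^\ell).
\end{equation}

\begin{proposition}\label{P.flat}
Let $\eta\le1/8$. Suppose that $Gq(x)\le\eta$ and $\big||V|\,Q(x,y)-1\big|\le\eta$ for all $x,y$. Then $|\av q\,w(y)-1|\le8\eta$ for all $y$.
\end{proposition}

\begin{proof}
Let $M=\max w$. Summing the second formula in \eqref{law} gives $\av{qw}=1$. Since $\ell\av q=\av{Gq}\le\eta$, it follows that
\[
\ell=\ell\av{qw}\le\eta M .
\]
The identity $W=I+WRP$ and the symmetry of $P$ give $w-Pw=1-P(qw)$. Telescoping,
\[
w-P^kw=k-\sum_{j=1}^kP^j(qw).
\]
For $k\le\ell$, both $k$ and the sum lie in $[0,\eta M]$. Hence $|w-Qw|\le\eta M$. The assumption on $Q$ gives $|Qw-\av w|\le\eta M$. Therefore $w$ takes all its values in $[(1-4\eta)M,M]$. The weighted average $\av{qw}/\av q=1/\av q$ lies in the same interval, and the claim follows.
\end{proof}

For a function $F(t,s)$ write $\widehat F(\lambda,s)=\int_0^\infty e^{-\lambda t}F(t,s)\,dt$. By its definition \eqref{Cn}, the function $F=\cC_n$ satisfies
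\begin{equation}\label{mono}
F(t,s)\le F(t',s')\quad\text{whenever }[t',t'+s']\subset[t,t+s].
\end{equation}
This property replaces a Tauberian argument.

\begin{lemma}\label{L.inv}
Let $F_n,F:[0,\infty)\times(0,\infty)\to[0,\infty)$ be continuous. Assume that each $F_n$ satisfies \eqref{mono} and that $F(0,\cdot)=0$. If $\widehat F_n(\lambda,s)\to\widehat F(\lambda,s)<\infty$ for all integers $\lambda\ge1$ and all rational $s>0$, then $F_n\to F$ pointwise.
\end{lemma}

\begin{proof}
For rational $s$, the images of the measures $e^{-t}F_n(t,s)\,dt$ under $t\mapsto e^{-t}$ are measures on $[0,1]$ whose moments converge. By Weierstrass' theorem they converge weakly, and the limit has no atoms. So $\int_JF_n(r,s)\,dr\to\int_JF(r,s)\,dr$ for every bounded interval $J$.

Now take any $t,s>0$, a small $h>0$, and rationals $s'\in(s-2h,s-h)$ and $s''\in(s+h,s+2h)$. By \eqref{mono},
\[
\frac1h\int_{t-h}^tF_n(r,s'')\,dr\le F_n(t,s)\le\frac1h\int_t^{t+h}F_n(r,s')\,dr .
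\]
Let $n\to\infty$ and then $h\to0$. For $t=0$ the upper bound suffices.
\end{proof}

\section{Properties of the landscape.}\label{S3}

Put $b_n=\log c_n/(\beta\sqrt n)$, so that $a_n(1-\Phi(b_n))=1$, and let $\phi=\Phi'$. From $1-\Phi(b)\sim\phi(b)/b$ we get $b_n^2\sim2\log a_n$ and
\[
\alpha_n:=\frac{b_n}{\beta\sqrt n}\to\alpha,\qquad \kappa_n:=\frac{a_n\phi(b_n)}{\beta\sqrt n}\to\alpha .
\]
The variable $b_n+\log\gamma_n/(\beta\sqrt n)$ is standard Gaussian. A change of variables therefore gives, for measurable $f\ge0$, the exact formula
\begin{equation}\label{dens}
a_n\EE f(\gamma_n)=\kappa_n\int_0^\infty f(y)\,y^{-1-\alpha_n}\,e^{-(\log y)^2/(2\beta^2n)}\,dy .
\end{equation}
In particular, for large $n$,
\begin{equation}\label{tail}
a_n\PP(\gamma_n\ge u)\le2u^{-\alpha_n}\quad\text{for all }u>0 .
\end{equation}
We apply \eqref{dens} mainly to the functions
\begin{equation}\label{f}
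f_{\lambda,s}(y)=\frac{\lambda y}{1+\lambda y}\,e^{-s/y}=\lambda\int_0^\infty e^{-\lambda r}e^{-(r+s)/y}\,dr,\qquad\lambda>0,\ s\ge0 .
\end{equation}
Since $\int_0^\infty e^{-r/y}\alpha y^{-1-\alpha}dy=\Gamma(1+\alpha)r^{-\alpha}$, we obtain
\begin{equation}\label{I}
\begin{split}
a_n\EE f_{\lambda,s}(\gamma_n)\to I(\lambda,s)&:=\int_0^\infty f_{\lambda,s}(y)\,\alpha y^{-1-\alpha}\,dy\\
&\phantom{:}=\Gamma(1+\alpha)\,\lambda\int_0^\infty e^{-\lambda r}(r+s)^{-\alpha}\,dr .
\end{split}
\end{equation}
If $s>0$ or $\alpha<1$, this is dominated convergence and the limit is finite. Otherwise the limit is infinite and Fatou's lemma applies.

We use Chernoff's inequalities in their standard form. If $Z$ is a finite sum of independent $[0,1]$-valued variables, then for $z>0$ and $0<u<1$,
\begin{equation}\label{chern}
\PP(Z\ge z)\le\Big(\frac{e\,\EE Z}z\Big)^z,\qquad \PP\big(|Z-\EE Z|\ge u\,\EE Z\big)\le2e^{-u^2\EE Z/3}.
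\end{equation}
Define
\[
Z_n(\lambda,s)=\sum_{x\in\cV_n}f_{\lambda,s}(\gamma_n(x)).
\]

\begin{lemma}\label{L.lln}
Under \eqref{S}, almost surely $Z_n(\lambda,s)/\EE Z_n(\lambda,s)\to1$ for all integers $\lambda\ge1$ and all rational $s\ge0$.
\end{lemma}

\begin{proof}
By \eqref{I}, $\EE Z_n(\lambda,s)\ge c\,2^n/a_n$ with $c=c(\lambda,s)>0$. Apply the second bound in \eqref{chern} and the Borel--Cantelli lemma.
\end{proof}

\begin{lemma}\label{L.max}
For each $x\in\cV_n$ let $Z_{n,x}$ be a finite sum of independent $[0,1]$-valued variables. Suppose that $\EE Z_{n,x}\le e^{-cn}z_n$ for all $x$ and large $n$, where $z_n\ge1$. Then there is a constant $K$ such that eventually $\max_xZ_{n,x}\le Kz_n$.
\end{lemma}

\begin{proof}
For $K\ge e$, the first bound in \eqref{chern} gives $\PP(Z_{n,x}\ge Kz_n)\le e^{-cKn}$. Choose $K$ so that this is at most $4^{-n}$, and sum over $x$ and $n$.
\end{proof}

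\section{The jump chain: two estimates.}\label{S4}

From now on $P$ is the transition matrix of simple random walk on $\cV_n$, and $G$ and $Q$ are given by \eqref{GQ} with $\ell=n^2+1$. Estimates of the same kind as the following ones appear in \cite[Section 4]{GH}.

\begin{lemma}\label{L.srw}
For $n\ge3$ and all $x,y\in\cV_n$, we have $|2^nQ(x,y)-1|\le e^{-n}$ and $G(x,y)\le20/n$.
\end{lemma}

\begin{proof}
For $A\subset\{1,\dots,n\}$ let $\chi_A(x)=\prod_{i\in A}x_i$ and $\omega_A=1-2|A|/n$. Then
\[
P^j(x,y)=2^{-n}\sum_A\omega_A^j\,\chi_A(x)\chi_A(y).
\]
In $2^nQ(x,y)$ the empty set contributes $1$ and the full set contributes $0$. Each other set contributes at most $(1-2/n)^{n^2}\le e^{-2n}$ in absolute value. This gives the first bound.

For $j\ge1$ we have $P^j(x,y)\le1/n$. For $j\ge6$, with independent uniform signs $\xi_i$,
\[
P^j(x,y)\le2^{-n}\sum_A\omega_A^6=n^{-6}\,E(\xi_1+\dots+\xi_n)^6\le15n^{-3}.
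\]
Summing over $j\le\ell$ gives $G(x,y)\le5/n+15/n$.
\end{proof}

\section{Proofs of Theorems \ref{T.key} and \ref{T.aging}.}\label{S5}

\begin{proof}[Proof of Theorem \ref{T.key}]
Fix any $\zeta>0$ with $\zeta\alpha<\varepsilon\log2$, and let
\[
D_n=\{x\in\cV_n:\gamma_n(x)\ge e^{-\zeta n}\}.
\]
By \eqref{tail}, $\PP(x\in D_n)\le e^{-cn}$ for large $n$. By Lemma \ref{L.srw}, $\frac n{20}G\one_{D_n}(x)$ is a sum of independent $[0,1]$-valued variables, and its mean is at most $n\ell e^{-cn}$. Lemma \ref{L.max} with $z_n=1$ shows that eventually
\begin{equation}\label{sparse}
\max_xG\one_{D_n}(x)\le K/n .
\end{equation}
Since $q_\lambda\le\one_{D_n}+\lambda e^{-\zeta n}$, we get $Gq_\lambda\le K/n+\lambda\ell e^{-\zeta n}$. So for each $\lambda$ and all large $n$, Proposition \ref{P.flat} applies with $\eta=2K/n$. Insert its conclusion in \eqref{law}.
\end{proof}

By \eqref{Cn}, $\lambda\widehat\cC_n(\lambda,s)=\cE_{\pi_n}e^{-s/\gamma_n(Y_{T_\lambda})}$. Theorem \ref{T.key} therefore gives, almost surely, at every temperature and on every time-scale,
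\begin{equation}\label{master}
\widehat\cC_n(\lambda,s)=\big(1+O(1/n)\big)\,\frac{Z_n(\lambda,s)}{\lambda Z_n(\lambda,0)}\qquad\text{for all }\lambda,s>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T.aging}]
Assume \eqref{S}. By \eqref{master}, Lemma \ref{L.lln} and \eqref{I}, almost surely, for all integers $\lambda\ge1$ and rational $s>0$,
\begin{equation}\label{aslLT}
\widehat\cC_n(\lambda,s)\to\frac{I(\lambda,s)}{\lambda I(\lambda,0)}=\frac{\lambda^{-\alpha}}{\Gamma(1-\alpha)}\int_0^\infty e^{-\lambda r}(r+s)^{-\alpha}\,dr .
\end{equation}
Since $\lambda^{-\alpha}$ is the Laplace transform of $r^{\alpha-1}/\Gamma(\alpha)$, the limit is the Laplace transform in $t$ of
\[
\frac1{\Gamma(\alpha)\Gamma(1-\alpha)}\int_0^tr^{\alpha-1}(t+s-r)^{-\alpha}\,dr=\Asl_\alpha\Big(\frac t{t+s}\Big),
\]
where we substituted $r=(t+s)x$. Lemma \ref{L.inv} gives the almost sure statement.

In general, since $2^n/a_n\to\infty$, every subsequence has a further subsequence along which \eqref{S} holds. The argument above applies along it, and this gives convergence in probability.
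\end{proof}

\section{Proof of Theorem \ref{T.high}.}\label{S6}

(i) As in the last proof, we may assume \eqref{S}. By \eqref{I}, $m_n=a_n\EE f_{1,0}(\gamma_n)\to\infty$. The ratio $f_{\lambda,0}(y)/f_{1,0}(y)$ tends to $\lambda$ as $y\to0$. By \eqref{tail}, for each $u>0$ the event $\{\gamma_n\ge u\}$ contributes only a bounded amount to $a_n\EE f_{\lambda,0}(\gamma_n)$ and to $m_n$. Hence $a_n\EE f_{\lambda,0}(\gamma_n)\sim\lambda m_n$. By \eqref{master} and Lemma \ref{L.lln}, almost surely, for integers $\lambda\ge1$ and rational $s>0$,
\[
m_n\widehat\cC_n(\lambda,s)\to\frac{I(\lambda,s)}{\lambda^2}=\frac{\Gamma(1+\alpha)}\lambda\int_0^\infty e^{-\lambda r}(r+s)^{-\alpha}\,dr .
\]
This is the Laplace transform of the claimed limit, and Lemma \ref{L.inv} applies to $F_n=m_n\cC_n$.

For the other two parts, put $y=e^v$ and then $v=\beta\sqrt n\,z$ in \eqref{dens}:
\begin{equation}\label{mn}
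m_n=\kappa_n\int_{\mathbb R}\frac{e^{(1-\alpha_n)v-v^2/(2\beta^2n)}}{1+e^v}\,dv
=\kappa_n\beta\sqrt n\int_{\mathbb R}\frac{e^{-\theta_nz-z^2/2}}{1+e^{\beta\sqrt n z}}\,dz .
\end{equation}

(ii) Restrict the first integral to $[-un-1,-un]$, where $0<u<2\beta^2(\alpha-1)$. This shows that $m_n\ge e^{cn}$ for large $n$. By \eqref{chern}, eventually $Z_n(1,0)\ge\frac12m_n2^n/a_n$. By Markov's inequality and \eqref{I}, for each rational $s>0$, eventually
\[
Z_n(1,s)\le n^2\,\EE Z_n(1,s)=O(n^22^n/a_n).
\]
So \eqref{master} gives $\widehat\cC_n(\lambda,s)\le\widehat\cC_n(1,s)\to0$ for $\lambda\ge1$. Apply Lemma \ref{L.inv} with $F=0$.

(iii) Here $\kappa_n\to1$. By dominated convergence in the second integral of \eqref{mn},
\[
\frac{m_n}{\sqrt n}\to\beta\int_{-\infty}^0e^{-\theta z-z^2/2}\,dz=\beta\sqrt{2\pi}\,e^{\theta^2/2}\,\Phi(\theta).
\]
The claim now follows from (i). \qed

\section{Extreme scales.}\label{S7}

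In this section $a_n/2^n\to\bar\varepsilon$ and $\alpha<1$. Formula \eqref{master} is unchanged, and a Poisson limit takes the place of Lemma \ref{L.lln}. Almost surely there are infinitely many points $\gamma_k$, and $\sum_k\gamma_k<\infty$.

\subsection{Coupling the landscapes.}

Let $g\ge0$ be continuous on $(0,\infty)$ with $g(y)=O(y)$ as $y\to0$. By \eqref{dens} and dominated convergence,
\[
\EE e^{-\sum_xg(\gamma_n(x))}=\big(1-\EE[1-e^{-g(\gamma_n)}]\big)^{2^n}\to\exp\Big(-\frac1{\bar\varepsilon}\int_0^\infty(1-e^{-g(y)})\,\alpha y^{-1-\alpha}dy\Big).
\]
The limit equals $\EE e^{-\sum_kg(\gamma_k)}$. This class of functions is stable under positive linear combinations, so any countable family of the sums $\sum_xg(\gamma_n(x))$ converges jointly in law. Apply Skorokhod's representation theorem to these sums, and sample each landscape, and the Poisson process, from its conditional law given the sums. We obtain a coupling in which, almost surely,
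\begin{equation}\label{couple}
\sum_xg(\gamma_n(x))\to\sum_kg(\gamma_k)\qquad\text{for }g(y)=f_{\lambda,s}(y),\quad ye^{-s/y},\quad y^2,
\end{equation}
for all integers $\lambda\ge1$ and rational $s\ge0$. Theorem \ref{T.key} holds in this coupling, since its proof uses only the law of each landscape.

\subsection{Proof of Theorem \ref{T.ext}.}

(i) By stationarity,
\[
\cC_n(t,s)=\frac{\sum_x\gamma_n(x)e^{-s/\gamma_n(x)}}{\sum_x\gamma_n(x)} .
\]
This converges to $\cC^{sta}(s)$ for rational $s$ by \eqref{couple}, and then for all $s$ by monotonicity and continuity.

(ii) Put
\[
N(r)=\sum_ke^{-r/\gamma_k},\qquad\psi(\lambda)=\sum_k\frac{\lambda}{\lambda+1/\gamma_k}.
\]
We use the classical fact that the reciprocal of a nonzero complete Bernstein function is a Stieltjes function \cite[Theorems 6.2 and 7.3]{SSV}. For $\psi$ it says that there are $a,b\ge0$ and a positive measure $\sigma$ on $(0,\infty)$ with
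\[
\frac1{\psi(\lambda)}=\frac a\lambda+b+\int\frac{\sigma(d\omega)}{\lambda+\omega},\qquad\lambda>0 .
\]
Letting $\lambda\to\infty$ gives $b=0$. Multiplying by $\lambda$ and letting $\lambda\to0$ gives $1/a=\sum_k\gamma_k=\int_0^\infty N(r)\,dr$. So $1/\psi$ is the Laplace transform of the function $U(r)=a+\int e^{-\omega r}\sigma(d\omega)$, and $U\ge a$. Define
\begin{equation}\label{Cinf}
\cC_\infty(t,s)=\int_0^tU(t-r)\,N(r+s)\,dr .
\end{equation}
This function is continuous and vanishes at $t=0$. By \eqref{f},
\begin{equation}\label{CinfLT}
\widehat\cC_\infty(\lambda,s)=\frac{\sum_kf_{\lambda,s}(\gamma_k)}{\lambda\sum_kf_{\lambda,0}(\gamma_k)} .
\end{equation}
Hence \eqref{master}, \eqref{couple} and Lemma \ref{L.inv} give $\cC_n\to\cC_\infty$ pointwise. In particular $\cC_\infty$ is at most $1$ and satisfies \eqref{mono}.

\emph{Small times.} The Laplace transform of $\cC_\infty(ht,hs)$ is \eqref{CinfLT} with $\gamma_k/h$ in place of $\gamma_k$. By the law of large numbers for the Poisson process, $y^\alpha\#\{k:\gamma_k>y\}$ is almost surely bounded and tends to $1/\bar\varepsilon$ as $y\to0$. Since $f_{\lambda,s}$ increases from $0$, dominated convergence gives, as $h\to0$,
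\[
h^\alpha\sum_kf_{\lambda,s}(\gamma_k/h)=\int_0^\infty f'_{\lambda,s}(y)\,h^\alpha\,\#\{k:\gamma_k>hy\}\,dy\to\frac{I(\lambda,s)}{\bar\varepsilon}.
\]
The transforms thus converge to the limit in \eqref{aslLT}, and Lemma \ref{L.inv} yields the arcsine law.

\emph{Large times.} Letting $s\downarrow0$ in $\cC_\infty(t,s)\le1$ shows that $\int_0^tU(t-r)N(r)\,dr\le1$. As $U\ge a$ and $N$ is decreasing,
\[
a\int_0^tN(r+s)\,dr\le\cC_\infty(t,s)\le1-a\int_0^t\big(N(r)-N(r+s)\big)\,dr .
\]
When $t\to\infty$, both bounds tend to $a\int_s^\infty N(r)\,dr=\cC^{sta}(s)$. \qed

\section{Proof of Theorem \ref{T.overlap}.}\label{S8}

Let $B_x=\{y\in\cV_n:x\cdot y\ge(1-\rho)n\}$. By the Markov property at time $t$,
\begin{equation}\label{Delta}
\Delta_n(s)\le\max_x\cP_x(Y\text{ jumps before time }s,\ Y_s\in B_x).
\end{equation}
We bound this by showing that $Y$ rarely visits $B_x\cap D_n$ and that $Y_s$ rarely lies outside $D_n$. For the second point we need to pass from an exponential time to a fixed time.

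\begin{lemma}\label{L.point}
Eventually, for all $s>0$, $x\in\cV_n$ and $A\subset\cV_n$,
\[
\cP_x(Y_s\in A)\le9n^4\,\cP_x(Y_{T_{1/s}}\in A)+e^{-n}.
\]
\end{lemma}

\begin{proof}
Let $F(t)=\cP_x(Y_t\in A)$. Expand $\one_A$ in an orthonormal eigenbasis of the generator in $\ell^2(\gamma_n)$. This gives $F(t)=\sum_iu_ie^{-\omega_it}$ with $\omega_i\ge0$, and by the Cauchy--Schwarz inequality
\[
\sum_i|u_i|\le L:=\Big(\sum_y\gamma_n(y)/\gamma_n(x)\Big)^{1/2}.
\]
Eventually $\max_y|H_n(y)|\le2n$, so that $L\le2^{n/2}e^{2\beta n}$.

Let $k=n^2$ and $J=[s,3s/2]$. Since $\omega^ke^{-\omega t}\le k!/t^k$, we have $|F^{(k)}|\le L\,k!/s^k$ on $J$. So the Taylor polynomial $p$ of $F$ at $s$, of degree less than $k$, is within $L2^{-k}$ of $F$ on $J$. Every polynomial of degree less than $k$ satisfies the classical inequality $\max_J|p|\le k^2|J|^{-1}\int_J|p|$. Indeed, on $[-1,1]$ it follows by expanding $p$ in Legendre polynomials, which are bounded by $1$ and have squared norms $2/(2j+1)$. Therefore
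\[
F(s)=p(s)\le\frac{2k^2}s\int_JF(t)\,dt+k^2L2^{-k}.
\]
To finish, note that $s^{-1}\int_JF\le e^{3/2}\,\cP_x(Y_{T_{1/s}}\in A)$ and $2e^{3/2}<9$.
\end{proof}

\begin{proposition}\label{P.overlap}
Let $\alpha\le1$. There are constants $c$ and $K$ such that, almost surely, for each $s>0$ and all large $n$,
\[
\Delta_n(s)\le\frac Kn+K\,\frac{1+e^{-cn}2^n/a_n}{Z_n(1/s,0)} .
\]
\end{proposition}

\begin{proof}
In the definition of $D_n$, take $\zeta$ so small that also $\zeta\alpha<(1-\rho)^2/2$. Let $\lambda=1/s$ and $Z=Z_n(\lambda,0)=2^n\av{q_\lambda}$. Entrywise, $W\le I+G+P^\ell W$ and $P^\ell\le2Q$. So Lemma \ref{L.srw} and Proposition \ref{P.flat} give, for large $n$,
\begin{equation}\label{W}
W(x,y)\le\one_{\{x=y\}}+G(x,y)+5/Z .
\end{equation}

\emph{Deep sites.} Suppose that $Y$ jumps before time $s$, that $Y_s\in B_x\cap D_n$, and that $T_\lambda>s$. The last event is independent of $Y$ and has probability $1/e$. Then some stay in $B_x\cap D_n$, other than the initial stay of $Y$, begins before $T_\lambda$. By \eqref{W},
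\[
\cP_x(Y\text{ jumps before time }s,\ Y_s\in B_x\cap D_n)\le e\,G\one_{D_n}(x)+5e\,|B_x\cap D_n|/Z .
\]
The first term is bounded by \eqref{sparse}. Hoeffding's inequality gives $|B_x|\le2^ne^{-(1-\rho)^2n/2}$. With \eqref{tail}, it follows that $\EE|B_x\cap D_n|\le e^{-2cn}2^n/a_n$ for some $c>0$ and large $n$. By Lemma \ref{L.max}, eventually
\[
\max_x|B_x\cap D_n|\le K(1+e^{-cn}2^n/a_n).
\]

\emph{Shallow sites.} By \eqref{law}, \eqref{W} and $q_\lambda\le\lambda\gamma_n$,
\begin{equation}\label{shallow}
\cP_x(Y_{T_\lambda}\notin D_n)\le\lambda(1+\ell)e^{-\zeta n}+\frac{5\lambda}Z\sum_{y\notin D_n}\gamma_n(y).
\end{equation}
By \eqref{dens}, the last sum has mean
\[
\frac{2^n}{a_n}\,\kappa_n\int_{-\infty}^{-\zeta n}e^{(1-\alpha_n)v-v^2/(2\beta^2n)}\,dv .
\]
Since $\alpha_n\le1+o(1)$, the exponent is at most $-\zeta|v|/(4\beta^2)$ on the domain of integration when $n$ is large. By Markov's inequality, the sum is eventually at most $e^{-cn}2^n/a_n$ for some $c>0$. Lemma \ref{L.point} turns \eqref{shallow} into a bound on $\cP_x(Y_s\notin D_n)$. The factors $\lambda$ and $n^4$ are absorbed by decreasing $c$.

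Adding the two bounds and using \eqref{Delta} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.overlap}]
Let $z_n=\EE Z_n(1,0)=m_n2^n/a_n$. By \eqref{I}, $m_n$ is bounded away from $0$. Also $Z_n(\lambda,0)\ge\min(1,\lambda)Z_n(1,0)$. So if eventually $Z_n(1,0)\ge z_n/2$, Proposition \ref{P.overlap} gives, almost surely,
\begin{equation}\label{final}
\Delta_n(s)=O(1/n+1/z_n).
\end{equation}

(i) Here $z_n\to\infty$. Under \eqref{S}, Lemma \ref{L.lln} shows that \eqref{final} holds. The general case follows by passing to subsequences.

(ii) If $\theta_n\ge-1$, then \eqref{mn} gives $m_n\ge c\sqrt n$. If $\theta_n<-1$, then $b_n\le\sqrt{2n\log2}-1$, because $\beta\le\sqrt{2\log2}$. Since $a_n\sim b_n/\phi(b_n)$, we then have $2^n/a_n\ge e^{c\sqrt n}$ for large $n$. Hence $z_n\ge c\sqrt n$ on every scale, and $z_n/\sqrt n\to\infty$ on intermediate scales. By \eqref{chern}, eventually $Z_n(1,0)\ge z_n/2$, and \eqref{final} gives both claims.

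(iii) For $s\le1$, Proposition \ref{P.overlap} and \eqref{couple} give $\limsup_n\Delta_n(s)\le K/\psi(\lfloor1/s\rfloor)$. This tends to $0$ with $s$.
\end{proof}

\begin{remark}
For $\alpha<1$, the restrictions in Theorem \ref{T.overlap} cannot simply be dropped. Take $\mu=\cG_n$ and consider the event
\[
E_n=\Big\{\sum_x\gamma_n(x)^2>1,\ \sum_x\gamma_n(x)<3\Big\}.
\]
Reversibility implies $\cP_x(Y_s=x)\ge\cG_n(x)$. So on $E_n$,
\[
\cC_n^\circ(t,9)\ge\sum_x\cG_n(x)^2>\tfrac19,\qquad\cC_n(t,9)\le e^{-3}<\tfrac1{20}.
\]
With positive probability the Poisson process has one point in $(1,2)$ and its other points sum to less than $1$. By \eqref{couple}, $\liminf_n\PP(E_n)>0$ on every extreme scale. On such a scale, therefore, $\cC_n^\circ(t,9)-\cC_n(t,9)$ does not tend to $0$ in probability.

Next let $a_n=2^n/j$ on the $j$-th of a sequence of consecutive blocks of integers. Choose the blocks so long that $\sum\PP(E_n)\ge1$ over each of them. This time-scale is intermediate. If the landscapes are independent, $E_n$ occurs infinitely often almost surely. So the almost sure statement in (i) does require a condition on $a_n$.
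\end{remark}

\end{document}
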